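\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\HFKa}{\widehat{HFK}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\Dom}{\mathcal D}

\title[On the third term for $L$-space knots]
{On the third term in the knot Floer homology of $L$-space knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ozsv\'ath and Szab\'o proved that a knot with an $L$-space surgery has
staircase knot Floer homology, and Hedden--Watson and Krcatovich
constrained the steps. We give further constraints, of an arithmetic kind.
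They come from showing that, when the third coefficient of the Alexander
polynomial is non-zero, the Magnus representation of the monodromy commutes
with an algebraic substitute for a hyperelliptic involution. It follows
that this coefficient vanishes whenever all powers of the monodromy act
irreducibly on rational homology. It also follows that, of the
exponentially many genus $g$ polynomials with non-zero third coefficient
allowed by the earlier results, at most $2^{o(g)}$ occur. Asymptotically
this removes a quarter of all the remaining staircases. The first new
exclusion is in genus five.
\end{abstract}

\maketitle

\section{Introduction}

Let $K\subset S^3$ be an $L$-space knot, that is, a knot with a positive
surgery which is an $L$-space, and suppose that its genus $g$ is at least
two. By the main theorem of Ozsv\'ath and Szab\'o
\cite[Theorem 1.2]{OS}, each group $\HFKa(K,i)$ is $0$ or $\Z$, and the
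gradings are determined by the Alexander polynomial
$\Delta_K(t)=\sum a_it^i$. In particular the non-zero $a_i$ are $\pm1$,
with alternating signs. By Ghiggini and Ni \cite{Ghiggini,Ni}, $K$ is
fibered. We write $F$ for the fiber and $\phi$ for the monodromy, so that
$\Delta(t)=t^g\Delta_K(t)$ is the characteristic polynomial of $\phi$ on
$H=H_1(F;\Z)$.

Two further restrictions on $\Delta$ are known. Expand
$$\Delta(t)/(1-t)=\sum_{j\ge 0}t^{s_j},\qquad 0=s_0<s_1<\cdots.$$
Hedden and Watson \cite{HW} proved that $a_{g-1}=-1$, i.e.\ that
$s_1\ge2$. Krcatovich \cite[Theorem 1.6]{Krcatovich} extended this to
$s_j\geq 2j$ for all $j<g$. We call a monic palindromic polynomial of
degree $2g$ \emph{admissible} if its non-zero coefficients are $\pm1$,
alternate in sign, and satisfy these inequalities. To our knowledge, no
admissible polynomial has previously been ruled out; compare the recent
enumeration in low genus by Schmalian and Sivek \cite{SS}.

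\subsection{The third term}
The first case of equality, $s_1=2$, occurs exactly when $a_{g-2}\ne0$.
Krcatovich's inequality resembles Clifford's inequality for algebraic
curves, where equality characterizes hyperelliptic curves. This suggests
the following statement. For knots with lens space surgeries it was asked
by Teragaito and proved by Tange \cite{Tange}.

\begin{conj}\label{conj}
An $L$-space knot with $\HFKa(K,g-2)\neq0$ has the knot Floer homology of
the torus knot $T_{2,2g+1}$.
\end{conj}

We do not prove the full conjecture. Our main result confines possible
counterexamples to a very thin set of polynomials.

\begin{theorem}\label{thm:main}
Let $K$ be an $L$-space knot of genus $g\ge2$ with $\HFKa(K,g-2)\ne0$.
Then both of the following hold.
\begin{enumerate}
\item If $f\in\Z[t]$ is a monic irreducible factor of $\Delta$ which is
not cyclotomic, then every root of $f$ in $\overline\F_2$ has
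multiplicative order less than $4g$.
\item Either $\Delta$ is reducible over $\Q$, or the ratio of two distinct
roots of $\Delta$ is a root of unity.
\end{enumerate}
\end{theorem}

By (2), if every positive power of $\phi$ acts irreducibly on $H_1(F;\Q)$,
then $\HFKa(K,g-2)=0$.

\subsection{Alexander polynomials of $L$-space knots}

\begin{cor}\label{cor:count}
There are $\binom{g-1}{\lfloor (g-1)/2\rfloor}$ admissible polynomials of
degree $2g$. For $g\ge3$, exactly $\binom{g-3}{\lfloor (g-3)/2\rfloor}$ of
them, asymptotically one quarter, have $a_{g-2}\neq0$. At most $2^{o(g)}$
of the latter belong to $L$-space knots.
\end{cor}

\begin{cor}\label{cor:mod2}
Conjecture~\ref{conj} holds whenever $\Delta$ is irreducible modulo $2$.
\end{cor}

\begin{cor}\label{cor:small}
Conjecture~\ref{conj} holds for $g\le5$. In particular, no $L$-space knot
has Alexander polynomial
$$t^5-t^4+t^3-t^2+1-t^{-2}+t^{-3}-t^{-4}+t^{-5}.$$
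A counterexample of genus six would have $\Delta=\Phi_{10}\Phi_{24}$,
where $\Phi_N$ is the $N$th cyclotomic polynomial.
\end{cor}

The displayed polynomial is the candidate $f_2$ in \cite{SS}.

\subsection{The Magnus representation}
Let $\Z_{(2)}$ be the localization of $\Z$ at $2$. Let $R=\Z_{(2)}[H]$,
with augmentation ideal $I$ and involution $\bar h=h^{-1}$. For
$p\in\partial F$, the twisted homology $M=H_1(F,p;R)$ is free of rank
$2g$. The monodromy acts on it semilinearly, by the Magnus representation.
It respects the boundary map $\iota\colon M\to R$ and fixes the class
$\lambda\in M$ of $\partial F$. Extend $\iota$ to $\bigwedge^2_RM$ by
$\iota(m\wedge m')=\iota(m)m'-\iota(m')m$. The contribution of Floer
homology to Theorem~\ref{thm:main} is the following.

\begin{theorem}\label{thm:Omega}
If $K$ is as in Theorem~\ref{thm:main}, there is an element
$\Omega\in\bigwedge^2_RM$ with $\phi(\Omega)=\Omega$ and
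$\iota(\Omega)=\lambda$.
\end{theorem}

Solutions of $\iota(\Omega)=\lambda$ always exist. Invariance is the strong
condition, because $\Omega$ has finite support in $H$, while $\phi$
typically has infinite orbits there.

\subsection{Further remarks}
The group $\HFKa(K,g-1)$ of a fibered knot was related to the monodromy by
Baldwin and Vela-Vick \cite{BVV}, Ni \cite{NiFixed}, and Ghiggini and Spano
\cite{GS}. Theorem~\ref{thm:Omega} goes one grading further. Our Heegaard
diagram is a relative of that of \cite{BVV}, built from dual arc systems as
in \cite{LOT}. The use of moduli spaces as singular chains follows Barraud
and Cornea \cite{BC}. The congruence reached in the proof of
Theorem~\ref{thm:main}(2) is the one that Murasugi's theorem on periodic
knots \cite{Murasugi} gives for a hyperelliptic monodromy.

Theorem~\ref{thm:main} says nothing when $\Delta$ is a product of
cyclotomic polynomials. We also do not treat the equalities $s_j=2j$ with
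$j>1$.

\subsection{Organization}
Section~\ref{sec:diagram} describes the Heegaard diagram.
Theorem~\ref{thm:Omega} is proved in Section~\ref{sec:Omega}, and
Theorem~\ref{thm:main} is deduced from it in Section~\ref{sec:main}. The
corollaries are proved in Section~\ref{sec:cor}.

\section{A Heegaard diagram for the binding}\label{sec:diagram}

Through Section~\ref{sec:main}, $K$ is as in Theorem~\ref{thm:main}.
Coefficients are in $\Z_{(2)}$ unless we say otherwise.

Put $n=2g+1$, and view $F$ as the double cover of $[0,n+1]\times[-1,1]$
branched over $(1,0),\dots,(n,0)$. Let $p_j$ be the point over $(j,0)$. Let
$\fa_j$ and $\fb_j$ be the arcs over $\{j\}\times[-1,0]$ and
$\{j\}\times[0,1]$. Let $w^\pm$ and $z^\pm$ be the points over $(0,0)$ and
$(n+1,0)$. Removing short open intervals about $w^\pm$ from $\partial F$
leaves two arcs $J^\pm$, with $z^\pm\in J^\pm$.

The preimage $\Gamma$ of the horizontal axis is a spine of $F$. It has two
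edges $e_i^\pm$ over each $[i,i+1]$, for $0\le i\le n$, which we direct
from left to right. The arcs $\fa_j,\fb_j$ cut $F$ into disks, called
\emph{bands}, one around each edge. The parts of a band over the bottom and
top of the rectangle are its \emph{lower} and \emph{upper gaps}. We choose
the superscripts so that the lower gap of $e_i^\pm$ lies in $J^\pm$, and so
that $e_0^\pm$ starts at $w^\pm$.

Let $\Sigma$ be the union of $F$, a second copy $F'$ of $F$ with the
opposite orientation, and a neck $\partial F\times[0,T]$ between them. Let
$F'_\tau$ be $F'$ together with the adjacent part of the neck of length
$\tau$. Define $\alpha_j$ by joining $\fa_j\subset F$ to
$\fa_j\subset F'$, and $\beta_j$ by joining $\fb_j\subset F$ to
$\phi(\fb_j)\subset F'$, using straight segments in the neck. We may assume
that these curves are transverse.

The curves bound disks in the two halves of the open book $(F,\phi)$. Each
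of the four arcs of $\partial F-\{w^\pm,z^\pm\}$ misses either all the
$\alpha_j$ or all the $\beta_j$. So
$(\Sigma,\alpha,\beta,w^\pm,z^\pm)$ is a four-pointed Heegaard diagram for
the binding. We orient $\Sigma$ so that it represents the mirror
$\overline K$.

The only intersection points in $F$ are the $p_j$. For a generator $x$, set
$o_j(x)=0$ if $p_j\in x$, and $o_j(x)=1$ otherwise. Then
$k(x)=\sum o_j(x)$ is the number of points of $x$ in $F'$. The only
generator with $k=0$ is $c=\{p_1,\dots,p_n\}$.

Let $D$ be a domain from $x$ to $y$, and let $m_i^\pm$ be its multiplicity
on the band of $e_i^\pm$. We call the $1$-chain
$m(D)=\sum m_i^\pm e_i^\pm$ the \emph{flow} of $D$. The $\alpha$-part of
$\partial D$ runs from $x$ to $y$. It enters $F'$ through the end of
$\fa_j$ in $J^\pm$ a net number of times equal to
$m_{j-1}^\pm-m_j^\pm$, up to a universal sign. Reflecting the rectangle if
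necessary, which exchanges the $w$'s and the $z$'s, we take this sign to be
positive. Thus
\begin{equation}\label{eq:flow}
o_j(y)=o_j(x)+m_{j-1}^++m_{j-1}^--m_j^+-m_j^-.
\end{equation}
The same description applies to the $\beta$-part of $\partial D$, using
upper gaps. Summing over $j$ gives $k(x)-k(y)=n_z(D)-n_w(D)$. Hence $k$ is
the Alexander grading, up to a shift.

Let $P^\pm$ and $Q^\pm$ be the components of $\Sigma-\alpha$ and
$\Sigma-\beta$ containing $w^\pm$. They span the domains from a generator
to itself. Their flows are edge paths from $w^\pm$ to one of the $z$'s. The
flow of $P^\pm$ is homotopic, rel endpoints, to the arc of $\partial F$
leaving $w^\pm$ along upper gaps, since both lie in the disk $P^\pm\cap F$.
Likewise the flow of $Q^\pm$ is homotopic to the arc along lower gaps.

Call a domain \emph{$w$-free} if its multiplicities at $w^\pm$ vanish. The
$w$-free periodic domains are the multiples of $P^+-Q^+$, which has
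multiplicities of both signs. So there are only finitely many non-negative
$w$-free domains, and no non-zero one starts at $c$.

For $D$ of index one, let $\#D$ be the signed count of holomorphic strips
modulo translation. We use coherent orientations for which $\alpha$- and
$\beta$-boundary degenerations count with opposite signs
\cite[Section 5]{AE}, \cite{AM}. This means that, for $D$ of index two,
\begin{equation}\label{eq:d2}
\sum_{D_1+D_2=D}\#D_1\,\#D_2=0,
\end{equation}
unless $D$ is one of $P^\pm,Q^\pm$, viewed as a domain from a generator to
itself. In that case the sum is $\pm1$, with opposite signs for the $P$'s
and the $Q$'s.

Let $C$ be the Floer complex counting $w$-free domains, with Maslov grading
normalized to vanish on $c$. Let $C_k$ be the subcomplex spanned by the $x$
with $k(x)\le k$.

\begin{lemma}\label{lem:homology}
For $k=0,1,2$, the group $H_*(C_k/C_{k-1})$ is free of rank $1,2,2$
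respectively, and is supported in grading $k$. Moreover $H_0(C_2;\F_2)$ and
$H_1(C_2;\F_2)$ are one-dimensional.
\end{lemma}

\begin{proof}
By hypothesis and \cite{HW}, the groups $\HFKa(K,i)$ with $i=g,g-1,g-2$ are
non-zero. By \cite[Theorem 1.2]{OS} they have rank one and lie in gradings
$0,-1,-2$. By the proof of that theorem, the differential in the reduced
filtered complex carries the second onto the third. Dually, the three
lowest groups for $\overline K$ have generators $x_0,x_1,x_2$ in gradings
$0,1,2$, with $\partial x_2=x_1$ and $\partial x_1=0$.

Over $\F_2$, the extra pair of basepoints replaces the filtered complex by
the sum of two copies of it, one shifted by one in both grading and
filtration \cite{MOS,MOST}. This proves all the assertions over $\F_2$.
Freeness over $\Z_{(2)}$ follows, because each of the three groups lies in
a single grading.
\end{proof}

\section{Proof of Theorem~\ref{thm:Omega}}\label{sec:Omega}

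We evaluate one-parameter families of holomorphic strips in the symmetric
square of $F'$. The two sides of the strips give the same homology class.
We show that one side gives a class determined by the flows, and that the
other gives the image of this class under $\phi$.

\subsection{Systems of chains}
Let $G$ be obtained from $F$ by collapsing $J^+\cup J^-$ to one point $*$.
It deformation retracts onto the wedge of the loops $\fa_j$, and also onto
the wedge of the $\fb_j$. Put $X_k=\Sym^kG$, so that
$\{*\}=X_0\subset X_1\subset X_2$. Let $\tilde X_k$ be the based cover
given by $H_1(G)\to H_1(F,\partial F)=H$. Set $M'=H_1(X_1,*;R)$. The map
$G\times G\to X_2$ induces an isomorphism
$$\textstyle\bigwedge^2_RM'\cong H_2(X_2,X_1;R).$$
It is $\phi$-equivariant, and it identifies the boundary map with $\iota$.

The two arcs of $\partial F$ between $z^+$ and $z^-$, with the boundary
orientation, define classes $\lambda^\pm\in M'$, where $\lambda^\pm$ passes
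through $w^\pm$. Both are fixed by $\phi$ and killed by $\iota$. Taking
$p=z^+$, we have $M'=M\oplus R\lambda^-$ and
$\lambda=\lambda^++\lambda^-$.

Let $\Dom$ be the finite set of non-negative $w$-free domains starting at
generators with $k\le2$. A \emph{system} consists of points
$\tilde x\in\tilde X_{k(x)}$, for $k(x)\le 2$, together with chains as
follows. For each $D\in\Dom$ from $x$ to $y$ of index $d=1$ or $2$, we are
given a normalized singular $d$-chain $\sigma_D$ in $\tilde X_{k(x)}$, with
\begin{equation}\label{eq:system}
\partial\sigma_D=
\begin{cases}
\#D\,(\tilde y-\tilde x)&d=1,\\
\sum_{D_1+D_2=D}(\#D_2\,\sigma_{D_1}+\#D_1\,\sigma_{D_2})&d=2.
\end{cases}
\end{equation}

Suppose that $\epsilon$ is a cocycle on $C_2$, in grading zero, with
$\epsilon(c)=1$. We show that one exists in Lemma~\ref{lem:lambda}. For a
chain $\xi=\sum\xi(x)x\in C_2$ of grading $d=1$ or $2$, put
$$\Psi_\sigma(\xi)=\sum\xi(x)\,\epsilon(y)\,\sigma_D,$$
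summed over the $D\in\Dom$ from $x$ to $y$ of index $d$. For $d=2$, the
terms involving $\sigma_{D_1}$ in $\partial\Psi_\sigma(\xi)$ cancel,
because $\epsilon$ is a cocycle. So
$\partial\Psi_\sigma(\xi)=\Psi_\sigma(\partial\xi)$.

Hence $\Psi_\sigma$ induces a map $H_1(C_1)\to M'$. Also, if $\xi\in C_2$
has grading two and $\partial\xi\in C_1$, we get a class
$$\textstyle\Psi_\sigma(\xi)\in\bigwedge^2M',\qquad
\iota\Psi_\sigma(\xi)=\Psi_\sigma(\partial\xi).$$

A \emph{carrier} is a family of contractible spaces $K(D)$, for
$D\in\Dom$, with the following data. Each $K(D)$ has an initial and a
terminal point, and a map to $\tilde X_{k(x)}$ sending these to $\tilde x$
and $\tilde y$. Whenever $D=D_1+D_2$, there are embeddings
$K(D_i)\to K(D)$ over $\tilde X_2$ which match up the marked points in the
evident way. By \eqref{eq:d2} and contractibility, \eqref{eq:system} can be
solved in the spaces $K(D)$. We say that the resulting system is
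\emph{carried} by $K$.

\begin{lemma}\label{lem:unique}
Two systems $\sigma,\sigma'$ give the same class $\Psi(\xi)\in
\bigwedge^2M'$ if they have a common carrier, or if they are homotopic
through systems with the points $\tilde x$ fixed.
\end{lemma}

\begin{proof}
In either case there are $2$-chains $\kappa_D$ in $\tilde X_{k(x)}$, for
$D$ of index one, with $\partial\kappa_D=\sigma_D-\sigma'_D$, and such that
$$\sigma_D-\sigma'_D-\sum(\#D_2\,\kappa_{D_1}+\#D_1\,\kappa_{D_2})$$
is a boundary for $D$ of index two. In the first case we choose these
chains inside the $K(D)$, and in the second we take prisms. Now sum against
$\xi$ and $\epsilon$. The terms $\kappa_{D_1}$ cancel, since $\epsilon$ is
a cocycle. The terms $\kappa_{D_2}$ that survive come from domains starting
in $\partial\xi\in C_1$, so they lie in $\tilde X_1$.
\end{proof}

\subsection{The class determined by the flows}
Let $D\in\Dom$ go from $x$ to $y$, with flow $m$. Call an integral
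$1$-chain $f=\sum f_i^\pm e_i^\pm$ a \emph{partial flow} if $0\le f\le m$
and, for all $j$,
$$o_j(f):=o_j(x)+f_{j-1}^++f_{j-1}^--f_j^+-f_j^-\ \ge0.$$
In the space of real $1$-chains, let $K(D)$ be the union of the lattice
cubes, of any dimension, all of whose vertices are partial flows. Its
initial point is $0$ and its terminal point is $m$. Raising $f_1^\pm$
linearly to $m_1^\pm$, then $f_2^\pm$ to $m_2^\pm$, and so on, preserves
the defining inequalities, by \eqref{eq:flow}. This contracts $K(D)$. If
$D=D_1+D_2$, then $K(D_1)$ and $m(D_1)+K(D_2)$ lie in $K(D)$.

A point $f\in K(D)$ describes $k(x)$ particles on $\Gamma$. They start at
$[x]=\sum o_j(x)p_j$. Along each edge $e$, exactly $\lfloor f_e\rfloor$ of
them have passed, and one more has gone the remaining fraction of the way.
This defines a map $K(D)\to X_{k(x)}$.

To lift it, choose for each $x$ a $w$-free domain $D_x$ from $x$ to $c$,
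not necessarily non-negative. Its flow is a $1$-chain from $[x]$ to $*$. It
determines a lift $\tilde x$ of $[x]$, from which the chain ends at the
base point. The flows of $P^\pm$ and $Q^\pm$ are homotopic into
$\partial F$. So $\tilde x$ does not depend on $D_x$, and the flow of any
$w$-free domain joins the chosen lifts of its ends. Thus the $K(D)$ form a
carrier. We write $\Psi$ for the map defined by a system that it carries.

\begin{lemma}\label{lem:lambda}
There is a cocycle $\epsilon$ as above. The group $H_1(C_1)$ is free on two
classes $y^+,y^-$, with $\Psi(y^+)=\pm\lambda^+$ and
$\Psi(y^-)=\pm\lambda^-$.
\end{lemma}

\begin{proof}
Let $y^+=\sum\#D\cdot y$, summed over the index one domains $D$ from $c$ to
$y$ with multiplicity $1$ at $w^+$ and $0$ at $w^-$. This chain lies in
$C_1$ and has grading one. It is a cycle by \eqref{eq:d2}, since the
contributions of $P^+$ and $Q^+$ cancel. Define $y^-$ similarly.

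Suppose first that $\epsilon$ exists, with coefficients in $\Z_{(2)}$ or
$\F_2$. Consider a non-negative domain from $c$ with the above
multiplicities at $w^\pm$. By \eqref{eq:flow}, its flow is a directed edge
path $\gamma_D$ starting at $w^+$. Lift this path so that it starts on the
base lift of $\partial F$. It then ends at the chosen lift of its terminal
generator $y$, since $D+D_y$ is a combination of $P^\pm$ and $Q^\pm$.
Likewise, the flow of a domain in $\Dom$ starting at a generator with $k=1$
is an edge path $\gamma_D$. For such domains of index one we may take
$\sigma_D=\#D\,\gamma_D$. These paths add when domains are juxtaposed.

Multiply the left side of \eqref{eq:d2} by $\epsilon(v)\gamma_D$. Sum over
all index two domains $D$ from $c$ to any $v$, with multiplicities $1$ and
$0$ at $w^+$ and $w^-$. This gives
$$\sum\#D_1\,\#D_2\,\epsilon(v)\,(\gamma_{D_1}+\gamma_{D_2})
=\pm(\gamma_{P^+}-\gamma_{Q^+}).$$
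The terms $\gamma_{D_1}$ cancel, and the terms $\gamma_{D_2}$ sum to
$\Psi(y^+)$. The right side represents $\pm\lambda^+$. The argument for
$y^-$ is the same.

By Lemma~\ref{lem:homology}, $H_0(C_2)$ is the cokernel of the connecting
map $H_1(C_1/C_0)\to H_0(C_0)$, and this map vanishes over $\F_2$. So
$\epsilon$ exists over $\F_2$. The calculation above then shows that $y^+$
and $y^-$ are independent in $H_1(C_1;\F_2)=H_1(C_1/C_0;\F_2)$. Hence they
form a basis of $H_1(C_1/C_0)$ over $\Z_{(2)}$. As they are cycles in
$C_1$, the connecting map vanishes over $\Z_{(2)}$ too. The lemma follows.
\end{proof}

\subsection{Comparison with holomorphic strips}
Orient $\fa_j$ from $J^+$ to $J^-$. Choose a map $\theta$ from $G$ to the
$1$-skeleton of $(\R/\Z)^n$, with $\theta(*)=0$, which carries $\fa_j$
monotonically once around the $j$th circle. We require it to take the value
$1/2$ on a subarc containing $p_j$ and all intersections of $\fa_j$ with
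the $\phi(\fb_i)$. Extend $\theta$ additively to symmetric products. It
identifies $H_2(X_2,X_1;R)$ with the corresponding group for the $2$- and
$1$-skeleta of the torus. So we may apply Lemma~\ref{lem:unique} after
composing with $\theta$.

For $D\in\Dom$ and a partial flow $f$, define a box in $\R^n$ by
$$B(f)=\prod_{j=1}^n\ [\,f_j^--f_{j-1}^-,\ \ o_j(x)+f_{j-1}^+-f_j^+\,].$$
The $j$th side has length $o_j(f)$. These lengths sum to at most $k(x)$, so
the box lies in the $k(x)$-skeleton of the lattice. Let $B(D)$ be the union
of the boxes $B(f)$. Its initial point has coordinates $o_j(x)/2$, and its
terminal point has coordinates $m_j^--m_{j-1}^-+o_j(y)/2$.

The $B(D)$ form a carrier, the embeddings being integral translations. To
contract $B(D)$, move the coordinates linearly to their terminal values,
one at a time, in order. While the $j$th coordinate moves, a point which
began in $B(f)$ stays in $B(f')$, where $f'_i=m_i$ for $i<j$ and
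$f'_i=f_i$ for $i\ge j$. Indeed, the $j$th side of $B(f')$ contains those
of both $B(f)$ and $B(m)$.

Homotope $\Gamma$ in $F$, rel vertices, so that each edge runs along the
$\fa$-arcs and its lower gap. Then $\theta$ maps $K(D)$ into $B(D)$: a
configuration lands in $B(f)$, where $f$ counts the particles that have
passed the middle of each gap. So the system defining $\Psi$ becomes a
system carried by the $B(D)$.

Let $q$ map $F'$ to $G$ by the quotient map, and the rest of $\Sigma$ to
$*$. It is continuous away from the two short intervals of $\partial F'$
corresponding to $w^\pm$, which our strips will avoid. We write strips as
maps $u(t,s)$ on $[0,1]\times\R$, with the $\alpha$-boundary at $t=0$.

\begin{lemma}\label{lem:neck}
Suppose that $T$ is large, and that the almost-complex structures are
sufficiently close to the one induced from $\Sigma$. Let $u$ be a
holomorphic strip whose domain $D\in\Dom$ starts at $x$.
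\begin{enumerate}
\item[(a)] For all $(t,s)$, at most $k(x)$ of the points of $u(t,s)$ lie
in $F'$.
\item[(b)] The path $\theta q u(0,s)$, lifted to $\R^n$ from the initial
point of $B(D)$, stays in $B(D)$.
\end{enumerate}
The analogue of {\rm(b)} holds for $\phi^{-1}qu(1,s)$, with the $\fb_j$ and
upper gaps in place of the $\fa_j$ and lower gaps.
\end{lemma}

\begin{proof}
We prove the lemma for the induced complex structure, with $F'_1$ in place
of $F'$ (also in the definition of $q$). It then holds for broken strips,
by the carrier property. The stated version follows from Gromov
compactness, since $\Dom$ is finite and $w$-free domains admit no bubbles.

Represent $u$ by a Riemann surface $S$, an $n$-fold branched cover
$\pi\colon S\to[0,1]\times\R$, and a holomorphic map
$u_\Sigma\colon S\to\Sigma$, as in \cite[Lemma 3.6]{OSDisk}. The image of
$u_\Sigma$ misses the open regions containing $w^\pm$. By translation, it
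suffices to consider a point $\zeta=(t,0)$.

\emph{Step 1.} We claim that there is $0<\delta<1/2$, independent of $T$,
$u$ and $\zeta$, with the following property. For some disk $U$ about
$\zeta$ in the strip, of radius in $(\delta^2,\delta)$, every component of
$\pi^{-1}(U)$ whose image meets $F'_1$ has image in $F'_3$.

The area of $u_\Sigma$ over $F'_4$ is determined by $D$. By the
length--area inequality, we can choose the radius so that the image of the
part of $S$ over the bounding circle has length at most
$\eta=O(|\log\delta|^{-1/2})$ in $F'_4$. This image consists of at most $n$
curves. Let $E$ be the union of those that meet $F'_3$; each of them has
length at most $\eta$.

The disk $U$ meets at most one side of the strip, say the $\alpha$-side. So
the multiplicity of $u_\Sigma|_{\pi^{-1}(U)}$ is locally constant on
$F'_3-\alpha-E$. Each component of $F'_3-\alpha$ meets a $w$-region, where
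the multiplicity is zero. Hence the multiplicity vanishes in $F'_3$ outside
an $O(\eta)$-neighborhood of $E$. By the open mapping theorem, a component
whose image meets $F'_1$ therefore has image of diameter $O(\eta)$. The
claim follows on taking $\delta$ small. The $\beta$-side is treated in the
same way.

\emph{Step 2.} Give the strip the conformal metric
$(dt^2+ds^2)/\cosh^2s$, which has finite area. Let $\ell(\tau)$ be the
length of $\pi(u_\Sigma^{-1}(\partial F'_\tau))$. By Cauchy--Schwarz,
$\int_4^T\ell(\tau)^2\,d\tau$ is bounded in terms of $D$ alone. So for
large $T$ there is a level $\tau>4$, free of critical values, with
$\ell(\tau)$ as small as we like. We can then find a segment
$[0,1]\times\{s'\}$, with $|s'|<\delta^2$, which misses
$\pi(u_\Sigma^{-1}(\partial F'_\tau))$.

Since $u_\Sigma$ avoids the $w$-regions, $u_\Sigma^{-1}(\partial F'_\tau)$
is a union of arcs, each mapped homeomorphically to an interval in $J^+$ or
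$J^-$. Let $f_i^\pm$ be the number of these arcs which lie over
$\{s<s'\}$ and cover the lower gap of $e_i^\pm$. Then $0\le f\le m$.

The point of $u(0,s)$ on $\alpha_j$ crosses the level $\tau$ exactly at
ends of these arcs. The direction of crossing is determined by the side of
$\alpha_j$ on which the arc lies, by the same rule as in \eqref{eq:flow}.
So by time $s'$ this point has entered $F'_\tau$ through $J^\pm$ a net
$f_{j-1}^\pm-f_j^\pm$ times. Therefore $o_j(f)$ is $1$ or $0$ according to
whether it lies in $F'_\tau$ at time $s'$. In particular $f$ is a partial
flow, and the lift of $\theta qu(0,s')$ lies in $B(f)$. The number of
points in $F'_\tau$ is constant along the segment, and it equals
$\sum o_j(f)\le k(x)$.

\emph{Step 3.} The point $(t,s')$ lies in $U$. By Step 1, $u(\zeta)$ has no
more points in $F'_1$ than $u(t,s')$ has in $F'_\tau$. This proves (a). If
$t=0$, then over $U$ the point on $\alpha_j$ either stays in $F'_3$ or
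stays outside $F'_1$. In both cases its lifted position stays in the $j$th
side of $B(f)$. This proves (b), and the proof for the $\beta$-side is
identical.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm:Omega}.}
By Lemma~\ref{lem:homology}, $H_1(C_2)$ is a quotient of $H_1(C_1)$, and
$H_1(C_2)\otimes\F_2$ has dimension at most one. So there are
$a,b\in\Z_{(2)}$, not both even, and a chain $\xi\in C_2$ of grading two,
with $\partial\xi=ay^++by^-$. After adjusting signs,
Lemma~\ref{lem:lambda} gives
$$\iota\Psi(\xi)=a\lambda^++b\lambda^-.$$
The left side lies in $IM'$. In $M'/IM'=H_1(G)$ we have
$\lambda^-=-\lambda^+\neq0$. Hence $a=b$, and this is a unit. Let $\Omega$
be the image of $a^{-1}\Psi(\xi)$ under the equivariant projection
$\bigwedge^2M'\to\bigwedge^2M$. Then $\iota\Omega=\lambda$. It remains to
show that $\Psi(\xi)$ is fixed by $\phi$.

For $t\in[0,1]$, we define a system $\sigma^t$ using the paths
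$s\mapsto qu(t,s)$. By Lemma~\ref{lem:neck}(a), these lie in $X_{k(x)}$. In
index one, take the signed sum of the paths. In index two, take the
$2$-chain swept out by the paths over the compactified moduli space, which
is an oriented $1$-manifold bounded by broken strips. As usual, the paths
are reparametrized so that breaking becomes concatenation; compare
\cite{BC}. Then \eqref{eq:system} holds.

The point $q(x)$ is lifted using the $\alpha$-part of $\partial D_x$ in
$F'$. The $\beta$-part gives the same lift, since the two differ in $G$ by
the boundary of $D_x\cap F'$. The systems $\sigma^t$ form a homotopy with
fixed points, so $\Psi_{\sigma^0}(\xi)=\Psi_{\sigma^1}(\xi)$.

The $\alpha$-part of $\partial D_x$ in $F'$ is the flow of $D_x$, pushed
onto the $\fa$-arcs and lower gaps. So $\theta\sigma^0$ has the same points
as the image under $\theta$ of the system defining $\Psi$. By
Lemma~\ref{lem:neck}(b), both are carried by the $B(D)$. Hence
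$\Psi_{\sigma^0}(\xi)=\Psi(\xi)$.

Similarly, the $\beta$-part of $\partial D_x$ in $F'$ is the image under
$\phi$ of the same flow, pushed onto the $\fb$-arcs and upper gaps. The
same argument therefore applies to $\phi^{-1}\sigma^1$, and gives
$\Psi_{\sigma^1}(\xi)=\phi\Psi(\xi)$. Thus $\phi\Psi(\xi)=\Psi(\xi)$.
\qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

The rest of the argument is algebra. We first convert $\Omega$ into an
operator. Up to sign, it behaves like the lift of a hyperelliptic
involution, except that it need not square to the identity.

\begin{lemma}\label{lem:A}
There is an additive map $A\colon M\to M$, commuting with $\phi$, such that
$$A(rm)=\bar rA(m),\qquad \iota(Am)=-\overline{\iota(m)},\qquad
A\lambda=-\lambda,\qquad A\equiv1\pmod I.$$
\end{lemma}

\begin{proof}
Consider the equivariant intersection pairing
$$\langle\!\langle m,m'\rangle\!\rangle=\sum_{h\in H}(m\cdot hm')\,h,$$
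where the base point of $m'$ is pushed slightly along $\partial F$. It is
linear in $m$, conjugate-linear in $m'$, and $\phi$-equivariant. A parallel
copy of $\partial F$ meets a relative cycle only near its ends. So
$\langle\!\langle m,\lambda\rangle\!\rangle=\pm\iota(m)$ and
$\langle\!\langle\lambda,m\rangle\!\rangle=\pm\overline{\iota(m)}$.

Let $A(m)$ be the contraction of $\Omega$ with the functional
$\langle\!\langle\,\cdot\,,m\rangle\!\rangle$. Since
$\iota\Omega=\lambda$, we get $A\lambda=\pm\lambda$ and
$\iota(Am)=\pm\overline{\iota(m)}$. Replace $A$ by $-A$ if necessary, to
make the second sign negative. Now $\iota$ induces an isomorphism
$M/IM\to I/I^2$, and conjugation acts on $I/I^2$ by $-1$. Hence
$A\equiv1\pmod I$. Finally, $\lambda$ lies in $IM$ but not in $I^2M$, so
the first sign is negative too.
\end{proof}

In a basis of $M$, write $A(m)=\mathbf A\bar m$ and
$\phi(m)=\mathbf F\,\phi(m)$, where on the right $\phi$ and conjugation act
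entrywise. Then
\begin{equation}\label{eq:commute}
\mathbf A\overline{\mathbf F}=\mathbf F\,\phi(\mathbf A).
\end{equation}
The operator $A^2$ is $R$-linear, with matrix
$\mathbf A\overline{\mathbf A}$. It commutes with $\phi$, so the
coefficients of its characteristic polynomial are $\phi$-invariant elements
of $R$.

\medskip
\noindent{\bf Proof of Theorem~\ref{thm:main}(1).}
Write $\Delta=\Delta_c\Delta_0$, where $\Delta_c$ collects all the
cyclotomic factors. Let $H_0=H/\ker\Delta_c(\phi)$. This is a lattice on
which $\phi$ has characteristic polynomial $\Delta_0$, and every non-zero
element has an infinite orbit. So the only invariant elements of
$\Z_{(2)}[H_0]$ are the constants. Since $A\equiv1\pmod I$, the
characteristic polynomial of $A^2$ over this ring is $(X-1)^{2g}$.

For a character $\rho\colon H_0\to\{\pm1\}$, it follows that
$\mathbf A(\rho)^2$ is unipotent. So $\mathbf A(\rho)$ has eigenvalues
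$\pm1$. If $\rho\ne1$, then $\iota(\rho)\ne0$ and
$\iota(\rho)\mathbf A(\rho)=-\iota(\rho)$, so $-1$ is an eigenvalue. Thus
the traces are integers, with
\begin{equation}\label{eq:trace}
\tr\mathbf A(1)=2g,\qquad -2g\le\tr\mathbf A(\rho)<2g\quad(\rho\ne1).
\end{equation}
By \eqref{eq:commute},
$\tr\mathbf A(\rho\circ\phi)=\tr\mathbf A(\rho)$.

Suppose that $\Delta_0$ has a root of order $a$ in $\overline\F_2$. Then
$\mathrm{Hom}(H_0,\{\pm1\})$ has an irreducible $\F_2[\phi]$-submodule $V$
with this eigenvalue. Every non-zero element of $V$, or of its dual $V^*$,
has an orbit of size $a$. For $\chi\in V^*$, put
$$W(\chi)=\frac1{|V|}\sum_{\rho\in V}\chi(\rho)\tr\mathbf A(\rho).$$
This number lies in $\Z[1/2]$. It is also the sum of the coefficients of
$\tr\mathbf A\in R$ over a coset in $H$, so it lies in $\Z_{(2)}$. Hence it
is an integer.

The function $W$ is $\phi$-invariant, and its values sum to
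$\tr\mathbf A(1)=2g$. So $a$ divides $2g-W(0)$, where $0$ is the trivial
element of $V^*$. But $W(0)$ is the average of $\tr\mathbf A$ over $V$, so
\eqref{eq:trace} gives $0<2g-W(0)<4g$. Hence $a<4g$.
\qed

\medskip
For the second part we show that $A$ is very nearly an involution. Let
$\Pi(m)=\iota(m)\lambda$. This operator commutes with $\phi$ and with $A$.

\begin{lemma}\label{lem:square}
Suppose that $\Delta$ is irreducible, and that no ratio of two distinct
roots is a root of unity. Then $A^2=1+\kappa\Pi$ for some
$\kappa\in\Z_{(2)}$.
\end{lemma}

\begin{proof}
The roots of $\Delta$ are conjugate algebraic units, and they are not roots
of unity. We first observe that for roots $\mu,\nu,\nu'$,
\begin{equation}\label{eq:resonance}
\mu^d=\nu\nu'\ \text{ with }d\ge2\quad\Longrightarrow\quad
d=2\ \text{ and }\ \nu=\nu'=\mu.
\end{equation}
Indeed, let $L(\nu)=(\log|\sigma\nu|)_\sigma$, where $\sigma$ runs over the
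Galois group of $\Delta$. These vectors all have the same Euclidean length,
which is non-zero by Kronecker's theorem. So $dL(\mu)=L(\nu)+L(\nu')$
forces $d=2$ and $L(\nu)=L(\nu')=L(\mu)$. By Kronecker's theorem again,
$\nu/\mu$ and $\nu'/\mu$ are roots of unity. This gives
\eqref{eq:resonance}.

Fix a root $\mu$ and a non-zero homomorphism $v\colon H\to\C$ with
$v\circ\phi=\mu v$. It is injective, since $\Delta$ is irreducible. So
$h\mapsto e^{sv(h)}$ embeds $\C[H]$ in $\C[[s]]$. Under this embedding,
$\phi$ becomes $s\mapsto\mu s$ and conjugation becomes $s\mapsto-s$.

Let $N$ be a non-zero linear endomorphism of $M\otimes\C[[s]]$ which
commutes with $\phi$ and $A$ and vanishes at $s=0$. Write
$N=s^dN_0+\cdots$, with $N_0\ne0$. Commuting with $A$ forces $d$ to be
even. Commuting with $\phi$ forces $N_0$ to send the $\nu$-eigenline of
$\phi$ in $H\otimes\C$ into the $\nu\mu^{-d}$-eigenspace. The set of roots
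is closed under inversion, so \eqref{eq:resonance} applies. It shows that
$d=2$, that $N_0$ maps the $\mu$-eigenline to the $\mu^{-1}$-eigenline, and
that $N_0$ kills the other eigenlines.

Thus the possible leading terms span a space of dimension at most one. Both
$A^2-1$ and $\Pi\ne0$ commute with $\phi$ and $A$ and vanish at $s=0$. So
for some $\kappa\in\C$, the operator $A^2-1-\kappa\Pi$ can have no leading
term, and it is zero. In a basis of $M$ given by the standard generators of
$\pi_1F$, some entry of $\Pi$ has a coefficient $\pm1$. Hence
$\kappa\in\Z_{(2)}$.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm:main}(2).}
Suppose that the conclusion fails, so that Lemma~\ref{lem:square} applies.
We reduce modulo $2$ and expand in powers of $I$.

Let $V=H\otimes\F_2$, with intersection form $\langle\,,\rangle$. Identify
the graded ring of $\F_2[H]$ with the polynomial functions of
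$x\in V\otimes\overline\F_2$, in such a way that the linear term of
$\iota(y)$ is $\langle x,y\rangle$. The linear term of $\lambda$ is then
$x$. Let $x^{(2)}$ be the image of $x$ under Frobenius. We have
$$h^{-1}-1=(h-1)+(h-1)^2+\cdots.$$
So, through order two, conjugation replaces a linear term $\ell(x)$ by
$\ell(x)+\ell(x^{(2)})$ and leaves quadratic terms unchanged.

Write $\mathbf A=1+\mathbf A_1(x)+\cdots$ with $\mathbf A_1$ linear, and
define a bilinear product on $V$ by $x\cdot y=\mathbf A_1(x)y$. The linear
terms of \eqref{eq:commute} show that $\phi$ preserves this product. Now
compare quadratic terms in the identities for $A\lambda$, for $\iota A$,
and for $A^2$. We obtain
\begin{gather*}
x\cdot x=x^{(2)},\qquad
\langle x,x\cdot y\rangle=\langle x^{(2)},y\rangle,\\
x\cdot(x\cdot y)+x^{(2)}\cdot y=\kappa\langle x,y\rangle x.
\end{gather*}
These hold for all $x,y\in V\otimes\overline\F_2$. Polarizing the first
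shows that the product is commutative.

Make $\mathcal B=\F_2\oplus V$ into a commutative algebra with unit $1$ by
setting
$$x*y=x\cdot y+\kappa\langle x,y\rangle1\qquad(x,y\in V).$$
The three identities give $x*(x*y)=(x*x)*y$. Polarizing in $x$ gives
$x*(x'*y)=x'*(x*y)$, so $\mathcal B$ is associative. Every element of
$\mathcal B$ is idempotent, by the first identity. Hence $\mathcal B$ is a
Boolean ring, isomorphic to $\F_2^{2g+1}$, and $\phi$ permutes its minimal
idempotents.

If the cycles of this permutation have lengths $l_i$, then
$$(t-1)\Delta(t)\equiv\prod_i(t^{l_i}-1)\pmod2.$$
Since $\Delta(1)=1$, there is only one cycle. So
$\Delta\equiv1+t+\dots+t^{2g}\pmod 2$. The non-zero coefficients of
$\Delta$ are $\pm1$ with alternating signs, and therefore
$\Delta=(t^{2g+1}+1)/(t+1)$. All roots of this polynomial are roots of
unity, contrary to our assumption.
\qed

\section{Proofs of the corollaries}\label{sec:cor}

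We use repeatedly that an admissible polynomial is determined by its
reduction modulo $2$. We write $\varphi$ for Euler's function.

\medskip
\noindent{\bf Proof of Corollary~\ref{cor:count}.}
Let $S=\{s_j\}$. The symmetry of $\Delta$ says that, for
$0\le s\le 2g-1$, exactly one of $s$ and $2g-1-s$ belongs to $S$. So
$\Delta$ is determined by $S\cap[1,g-1]$. Admissibility amounts to the
condition
$$|S\cap[1,j]|\le j/2\qquad(1\le j\le g-1).$$
Thus admissible polynomials correspond to non-negative walks with $g-1$
steps $\pm1$. Those with $2\in S$ correspond to walks which return to zero
after two steps. This gives the two binomial coefficients, whose ratio
tends to $1/4$.

Suppose that $\Delta$ belongs to an $L$-space knot with $a_{g-2}\ne0$. A
cyclotomic factor $\Phi_N$ has $\varphi(N)\le2g$, so $N=O(g\log\log g)$. By
Theorem~\ref{thm:main}(1), all roots of $\Delta$ in $\overline\F_2$
therefore have order at most some $Y=O(g\log\log g)$.

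Let $N_e$ be the number of irreducible polynomials of degree $e$ over
$\F_2$ whose roots have order at most $Y$. Such an order divides $2^e-1$.
Fix $\varepsilon>0$. The divisor bound gives
$N_e\le\min(2^e,\,C_\varepsilon Y2^{\varepsilon e/2})$. Splitting the sum
at $e=\frac12\log_2g$, we find
$$\sum_eN_e2^{-\varepsilon e}=O(\sqrt g)+O(Yg^{-\varepsilon/4})=o(g).$$
So the number of products of degree $2g$ of these polynomials is at most
$$2^{2g\varepsilon}\prod_e(1-2^{-\varepsilon e})^{-N_e}
=2^{2g\varepsilon+o(g)}.$$
Since $\varepsilon$ was arbitrary, the corollary follows.
\qed

\medskip
\noindent{\bf Proof of Corollary~\ref{cor:mod2}.}
Let $a$ be the order of the roots of $\Delta$ in $\overline\F_2$. Then $2$
has order $2g$ modulo $a$, so $2g$ divides $\varphi(a)$. If $\Delta$ is not
cyclotomic, Theorem~\ref{thm:main}(1) gives $a<4g$, and so
$\varphi(a)=2g$. If $\Delta$ is cyclotomic, the same equality is
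immediate.

Thus $\Delta\equiv\Phi_a\pmod2$, and $2$ is a primitive root modulo $a$. So
$a$ is a prime power. Since $a_{g-1}$ is odd, $a$ is prime, and hence
$a=2g+1$. It follows that $\Delta_K=\Delta_{T_{2,2g+1}}$. This determines
the knot Floer homology, by \cite[Theorem 1.2]{OS}.
\qed

\medskip
\noindent{\bf Proof of Corollary~\ref{cor:small}.}
For $g\le4$, the only admissible polynomial with $a_{g-2}\ne0$ is that of
$T_{2,2g+1}$. For $g=5$ there is one other, the polynomial displayed in the
statement. It equals $P(t+t^{-1})$, where
$$P(y)=y^5-y^4-4y^3+3y^2+2y+1.$$
Its factorization into irreducibles modulo $2$ is
$$\Delta\equiv(t^2+t+1)(t^8+t^5+t^4+t^3+1).$$
If $\Delta$ were reducible over $\Q$, it would have a unique monic
quadratic factor, necessarily palindromic. Then $P$ would have an integer
root, which it does not. So $\Delta$ is irreducible. It is not cyclotomic,
since its factors modulo $2$ have different degrees.

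Call two of the five pairs $\{\mu,\mu^{-1}\}$ of roots equivalent if they
agree up to roots of unity. The Galois group permutes the pairs
transitively, so the classes have size one or five. Suppose that the ratio
of two distinct roots is a root of unity. If the classes have size one,
then some $\mu^2$ is a root of unity. If they have size five, then all
roots lie on the unit circle: one of them does, because $P(-2)<0<P(2)$. In
both cases $\Delta$ would be cyclotomic. Hence Theorem~\ref{thm:main}(2)
excludes this polynomial.

For $g=6$, there are two admissible polynomials with $a_4\ne0$ besides that
of $T_{2,13}$. One is $\Phi_{10}\Phi_{24}$. The other is
$$t^{12}-t^{11}+t^{10}-t^9+t^6-t^3+t^2-t+1,$$
whose reduction modulo $2$ is
$$(t^6+t^4+t^3+t+1)(t^6+t^5+t^3+t^2+1).$$
The roots of these factors have order $63$. They cannot come from a
cyclotomic factor, since $\varphi(63)>12$. As $63>24$,
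Theorem~\ref{thm:main}(1) excludes this polynomial.
\qed

\end{document}
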